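\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem*{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{quest}[Thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\def\bn{\operatorname{bn}}
\def\sg{\operatorname{sg}}
\numberwithin{equation}{section}

\begin{document}
\title{Binding numbers of overtwisted contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etnyre and Ozbagci that bounds the
binding number of an overtwisted contact structure in terms of its Euler class.
The proof rests on one local modification of an open book and uses no surgery
diagrams. It yields a bound that depends only on the $3$--manifold, which
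answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

Every open book on a closed oriented $3$--manifold $M$ supports a contact
structure \cite{TW}, and by Giroux's work \cite{Gi} all contact structures arise
in this way. Etnyre and Ozbagci \cite{EO} used this to measure the complexity of
a contact structure $\xi$. The \emph{support genus} $\sg(\xi)$ is the least genus
of a supporting open book, and the \emph{binding number} $\bn(\xi)$ is the least
number of binding components among supporting open books of that genus.

Their main theorem says that, for overtwisted $\xi$ on a given $M$, the number
$\bn(\xi)$ has a bound depending only on the Euler class $e(\xi)$. Hence
overtwisted structures with torsion Euler class have finitely many binding
numbers, and on a rational homology sphere one bound serves for all overtwisted
structures. They ask whether the last assertion holds on every $M$
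\cite[Section~8]{EO}. We show that it does, which gives all three assertions at
once. Let $r(M)$ be the least number of binding components of a planar open book
on $M$.

\begin{Main}
Every overtwisted contact structure $\xi$ on a closed, connected, oriented
$3$--manifold $M$ has $\sg(\xi)=0$ and
\[
r(M)\leq \bn(\xi)\leq r(M)+6.
\]
\end{Main}

The proof in \cite{EO} has two inputs. One is Etnyre's theorem that overtwisted
structures are planar \cite{Et}, which is proved by turning Lutz twists into
contact surgeries and placing the surgery curves on a page. The other is a family
of contact surgery diagrams for $S^3$ with small planar open books, whose
$d_3$--invariants are computed from bounding $4$--manifolds. Lekili \cite{Le}
later found the exact binding numbers on $S^3$, by Kirby calculus and a
computation of the same kind.

We use neither input, and planarity comes out of the argument. Given a knot that
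meets each page once, we add it to the binding together with an oppositely
oriented parallel copy. This punctures the page twice and changes the plane field
by the Pontryagin construction along the knot. The point is that one such knot can
represent any homology class. Twisting it around a second one then changes the
Hopf invariant by any even number. Finally, one or two negative stabilizations
correct the parity and make the contact structure overtwisted.

Several ideas here are borrowed. The plan of realizing every plane field and then
applying Eliashberg's classification is that of \cite{Et,EO}, and our treatment of
plane fields and negative stabilizations follows Giroux and Goodman \cite{GG}. On
plane fields our modification acts as a Lutz twist does in the Lutz--Martinet
existence theorem (see \cite{Ge}). Open books for Lutz twists appear in
\cite{Et,OP,Co}, and Klukas \cite{Kl} describes open books for fiber sums along
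knots transverse to the pages. For $S^3$, Rudolph \cite{Ru} records a related
observation of Hirasawa, which produces from a braid a fibered link whose Hopf
invariant is read off from the braid. Twisting one knot around the other amounts
to a Stallings twist \cite{St}. What we add is the observation that two knots
suffice for all Euler classes and Hopf invariants simultaneously.

Sections~\ref{openbook} and~\ref{planefields} state the standard facts that we
need, and Section~\ref{planar} contains the proof. Section~\ref{hyper}, which is
independent of Section~\ref{planar}, gives a short proof of the two other theorems
announced in the introduction of \cite{EO}. We close with a question.

\section{Open books and vector fields}\label{openbook}

Throughout, $M$ is closed, connected and oriented, and contact structures are
positive and cooriented. An \emph{open book} $(B,\theta)$ consists of a nonempty
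link $B$, the binding, and a fibration
$\theta\colon M\setminus B\to S^1=\R/2\pi\Z$ that is the normal angular coordinate
in a tubular neighborhood of $B$. The fibers, or pages, are cooriented by
$d\theta$, and $B$ is oriented as their boundary. The genus of the open book is the
genus of a page. It is classical that every $M$ has an open book of genus zero,
called \emph{planar} \cite[Chapter~10]{Ro}, so $r(M)$ is finite.

The open book \emph{supports} $\xi$ if $\xi$ has a contact form $\alpha$ with
$\alpha>0$ on $B$ and $d\alpha>0$ on the pages.

\begin{Def}
A vector field is \emph{adapted} to $(B,\theta)$ if it is positively tangent to
$B$ and, off $B$, positively transverse to the pages.
\end{Def}

The Reeb field $R$ of a form $\alpha$ as above is adapted. Indeed, $d\theta(R)>0$
because $d\alpha>0$ on the pages. By continuity $R$ has no normal component along
$B$, and $\alpha(R)=1$ gives its direction there. Adapted fields are nowhere zero
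and form a convex set. So any one of them is homotopic to $R$, and determines the
homotopy class of the plane field $\xi$.

\section{Homotopy classes of plane fields}\label{planefields}

We identify the homotopy class of a cooriented plane field with that of a
positively transverse vector field. The \emph{class of an open book} is the
homotopy class of its adapted fields.

Fix a nowhere zero vector field $v$ and let $E=TM/\R v$, an oriented plane bundle.
A \emph{framed link} is a link $L$ with an isomorphism from its normal bundle to
$E|_L$; this isomorphism orients $L$. Framed cobordisms in $M\times[0,1]$ are
defined in the same way. Over a ball $E$ is trivial, and these are framings in the
usual sense. Let $L+k$ denote the union of $L$ with a $k$--framed unknot in a ball
disjoint from $L$.

For a generic nowhere zero field $w$, the points where $w$ is a negative multiple
of $v$ form a link $P(w)$. It is framed by the derivative of $w$ modulo $v$.

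\begin{Thm}[Pontryagin; see {\cite[Proposition~7 and Lemma~8]{GG}}]\label{pont}
The map $w\mapsto P(w)$ induces a bijection from homotopy classes of nowhere zero
vector fields to framed cobordism classes of links. The operation $L\mapsto L+k$
is the action of $\pi_3(S^2)=\Z$ on these classes, and two framed links lie in the
same orbit if and only if they are homologous.
\end{Thm}

From now on a framed link also stands for the corresponding homotopy class. We
need two facts about overtwisted structures. Recall that a \emph{negative
stabilization} plumbs a negative Hopf band to a page. We always plumb along a
boundary parallel arc, which keeps the genus and adds one binding component.

\begin{Thm}[see \cite{GG}]\label{neg}
A negatively stabilized open book supports an overtwisted contact structure.
Negative stabilization changes the class of an open book from $L$ to
$L+\epsilon$, where $\epsilon=\pm1$ is a universal sign.
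\end{Thm}

The second assertion goes back to Neumann and Rudolph \cite{NR}. The value of
$\epsilon$ will not matter.

\begin{Thm}[Eliashberg \cite{El}]\label{eli}
Overtwisted contact structures on $M$ that are homotopic as plane fields are
isotopic.
\end{Thm}

\section{Planar open books}\label{planar}

The construction preserves the genus, whatever it is, so we state the result in
that generality.

\begin{Thm}\label{main}
If $M$ has an open book $(B,\theta)$ of genus $g$ with $r$ binding components, then
every overtwisted contact structure on $M$ is supported by an open book of genus
$g$ with at most $r+6$ binding components.
\end{Thm}

Taking $g=0$ and $r=r(M)$ gives the theorem in the introduction, the lower bound
there being immediate once $\sg(\xi)=0$.

For the proof, take the reference field $v$ to be adapted to $(B,\theta)$. A
\emph{section} is a knot in $M\setminus B$ that $\theta$ maps diffeomorphically
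onto $S^1$. For example, a small meridian of $B$ is a null-homologous section.
Along a section, the tangent planes of the pages are identified both with the
normal bundle and with $E$. Thus a union of disjoint sections is canonically a
framed link, oriented by $d\theta$.

\begin{Lem}\label{insert}
Let $K$ be a union of $m$ disjoint sections. Then $M$ has an open book of genus
$g$ with $r+2m$ binding components whose class is $K$.
\end{Lem}

\begin{proof}
Choose disjoint tubular neighborhoods of the sections in $M\setminus B$, and do
the following in each. Write the neighborhood as $N=S^1\times D$, with oriented
coordinates $(\theta,z)$, where $D\subset\C$ is the unit disk and the section is
$\{z=0\}$. Put $\psi=\arg z$ and $a=\frac12$. Choose a smooth map
$f\colon D\setminus\{0,a\}\to S^1$ with
\[
f=-\arg z \ \text{ near } 0,\qquad f=\arg(z-a)\ \text{ near } a,\qquad
f=0\ \text{ near }\partial D.
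\]
It exists because the winding numbers at $0$ and $a$ add up to zero. Add
$S^1\times\{0,a\}$ to the binding, and replace $\theta$ on $N$ by
\[
\theta'=\theta+f(z).
\]
This is a submersion, since $d\theta'(\partial_\theta)=1$. Near the two new circles
it is the argument of the normal coordinates $e^{i\theta}\bar z$ and
$e^{i\theta}(z-a)$. So we have a new open book, in which $S^1\times\{0\}$ is
oriented by $-\partial_\theta$ and $S^1\times\{a\}$ by $\partial_\theta$. In each
page the disk $\{\theta=c\}\subset N$ has been replaced by the graph
$\{\theta=c-f(z)\}$, a twice punctured disk. Hence the genus is unchanged.

To find the class, let $\rho\colon D\to[0,1]$ be a smooth function, equal to $1$
near $0$ and supported in a small disk on which $f=-\psi$. For any field $u$
adapted to $(B,\theta)$, set
\[
u'=(1-2\rho)\,u-2\rho\,\partial_\psi
\]
in each $N$, and $u'=u$ elsewhere. The field $u$ is transverse to the old pages,
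while $\partial_\psi$ is tangent to them and vanishes only on $K$, where $u'=-u$.
So $u'$ is nowhere zero, and by convexity its homotopy class does not depend on
$u$. We make two choices of $u$.

First take $u$ equal to $\partial_\theta$ on each $N$. There
$u'=\partial_\theta-2\rho(\partial_\theta+\partial_\psi)$. Since
$d\theta'=d\theta-d\psi$ wherever $\rho\neq0$, we get $d\theta'(u')=1$ on $N$ off
the new binding. Also $u'=-\partial_\theta$ at $z=0$ and $u'=\partial_\theta$ at
$z=a$. So $u'$ is adapted to the new open book.

Now take $u=v$. The field $v'$ is a negative multiple of $v$ exactly on $K$. Near
$K$ it equals $-2\partial_\psi=-2iz$ modulo $v$, and multiplication by $-2i$ is
homotopic to the identity through isomorphisms. So $P(v')$ is $K$ with its
canonical framing.
\end{proof}

\begin{Lem}\label{homology}
Every class in $H_1(M;\Z)$ is represented by a section.
\end{Lem}

\begin{proof}
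Represent the class by a loop $\gamma\colon S^1\to M\setminus B$. After adding
meridians of $B$, we may assume that $\theta\circ\gamma$ has degree one. Since
$\theta$ is a fibration, a homotopy from $\theta\circ\gamma$ to the identity of
$S^1$ lifts to a homotopy from $\gamma$ to a section.
\end{proof}

\begin{Lem}\label{twist}
Let $K$ be a union of two disjoint sections. For every $n\in\Z$, the class $K+2n$
is also represented by two disjoint sections.
\end{Lem}

\begin{proof}
In one page choose a disk containing both points of $K$. Thicken it to a box with
oriented coordinates $(x,y,\theta)$ that $K$ crosses in two vertical segments
lying in the plane $x=0$. Replace these segments by the two-strand braid with $n$
full twists. The result is again a union of two disjoint sections.

Trivialize $E$ on the box by $(\partial_x,\partial_y)$. The canonical framing of a
braid is then given by $\partial_x$, so it is the blackboard framing for the
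projection to the $(y,\theta)$--plane. A planar saddle move just beside a crossing
is a framed cobordism that turns the crossing into two parallel strands, one of
them with a kink of the same sign. Doing this at every crossing gives $K$ with
$2n$ twists added to its framing, which is $K+2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\xi$ be overtwisted, and let the framed link $L$ represent its homotopy
class. By Lemma~\ref{homology} some section is homologous to $L$. Let $K$ be its
union with a small meridian of $B$ disjoint from it. By Theorem~\ref{pont} we have
$L=K+k$ for some integer $k$. Write
\[
k=2n+s\epsilon,\qquad n\in\Z,\quad s\in\{1,2\}.
\]
Lemmas~\ref{twist} and~\ref{insert} give an open book of genus $g$ with $r+4$
binding components and class $K+2n$. Stabilize it negatively $s$ times. The result
has genus $g$ and at most $r+6$ binding components, and by Theorem~\ref{neg} it
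supports an overtwisted contact structure of class $K+k=L$. By Theorem~\ref{eli}
an isotopy carries this structure to $\xi$, and it carries the open book to one
that supports $\xi$.
\end{proof}

\section{Hyper-elliptic open books}\label{hyper}

Let $\Sigma$ be a connected double branched cover of the disk, so that $\Sigma$
has one or two boundary components, and let $h$ be the covering involution. An
open book with page $\Sigma$ is \emph{hyper-elliptic} if its monodromy can be
chosen to commute with $h$. In \cite{EO} the next result is deduced from a formula
for the Euler class of a contact branched cover. Adapted fields give it directly.

\begin{Thm}[Etnyre--Ozbagci]
A contact structure $\xi$ supported by a hyper-elliptic open book has $e(\xi)=0$.
\end{Thm}

\begin{proof}
Applying $h$ on every page defines an orientation preserving involution $H$ of $M$
that preserves $\theta$ and has no fixed point on $B$. The quotient $M/H$ has an
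open book with disk pages, so it is $S^3$. By averaging, choose an $H$--invariant
adapted field $v$. Then $E=TM/\R v$ is isomorphic to $\xi$. At a fixed point of
$H$ the fiber of $E$ is the tangent plane of the page, on which $dH=-1$. So $-dH$
is an orientation preserving involution of $E$ that covers $H$ and is the identity
over the fixed set. Near a fixed point, averaging a frame gives an invariant
frame. Hence $E$ is pulled back from an oriented plane bundle on $M/H=S^3$, and
every such bundle is trivial.
\end{proof}

The mapping class group of a torus with one hole is generated by two Dehn twists
that commute with $h$. As in \cite{EO}, this gives the following.

\begin{Cor}[Etnyre--Ozbagci]
A contact structure with $\sg(\xi)=\bn(\xi)=1$ has $e(\xi)=0$.
\end{Cor}

\section{Questions}

We have not tried to optimize the constant $6$. We have $r(S^3)=1$, and the largest
binding number of an overtwisted structure on $S^3$ is $4$ \cite{Le}. So the best
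constant is at least $3$.

\begin{quest}
Does $\bn(\xi)\leq r(M)+3$ hold for every overtwisted contact manifold $(M,\xi)$?
\end{quest}

\end{document}
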